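\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\gS}{\mathsf{S}}
\newcommand{\gK}{\mathsf{K}}
\newcommand{\gL}{\mathsf{L}}
\newcommand{\gH}{\mathsf{H}}
\DeclareMathOperator{\cod}{cod}

\title[Rank five symmetry and integral cohomology]{Positive curvature, rank five symmetry, and integral cohomology}
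\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an isometric torus action on a closed, oriented, positively curved manifold, with a fixed point near which every isotropy group has an odd number of components. Kennard, Wiemeler, and Wilking determined the rational cohomology when the torus has rank nine, and its first third when the rank is six. We show that rank five determines the first fifth. In rank nine, we pass to integer coefficients when the Euler characteristic is odd or two, which includes all dimensions divisible by eight. In odd dimensions, we prove that a rank nine action with a fixed point and connected isotropy groups forces the manifold to be homeomorphic to a sphere.
\end{abstract}

\maketitle

Call a torus action \emph{odd} at a fixed point if all isotropy groups near that point have an odd number of components. Kennard, Wiemeler, and Wilking \cite[Theorem A]{KWW2} studied closed, oriented, positively curved manifolds $M^n$ with an effective, isometric $\gT^d$-action of this kind. They proved that $M$ is a rational cohomology $\s^n$, $\CP^{\frac n2}$, or $\HP^{\frac n4}$ if $d=9$, and that the same holds up to degree $\frac n3$ if $d=6$. We lower the rank in the second statement, with a shorter range of degrees, and we strengthen the conclusion of the first.

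\begin{main}\label{thm:t5}
Let $M^n$ be a closed, oriented manifold of positive sectional curvature with an effective, isometric $\gT^5$-action that is odd at some fixed point. In degrees less than $\frac n5$, the rational cohomology ring of $M$ agrees with that of $\s^n$, $\CP^\infty$, or $\HP^\infty$. Only the first case occurs if $n$ is odd.
\end{main}

The proof in rank six rests on finding three independent fixed-point sets whose codimensions add up to at most $n$. No such estimate holds in rank five, and Douthitt, Israel, and Kennard \cite{DIK} have measured its failure for each of the maximal representations. Our argument uses pairs of fixed-point sets instead. A first pair, which is nearly transverse, determines the cohomology in a short range. That range is long enough to make up for the lack of transversality of the two largest fixed-point sets, and these carry the computation further. An essential input is the recent work of Nienhaus and Wulle \cite{NW} on fixed-point components of $\gT^3$-actions.

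\begin{main}\label{thm:t9}
Let $M^n$ be a closed, oriented manifold of positive sectional curvature with an effective, isometric $\gT^9$-action that is odd at some fixed point.
\begin{enumerate}
\item If $n$ is even, then $M$ has the $\Z[\frac12]$-cohomology ring of $\s^n$, $\CP^{\frac n2}$, or $\HP^{\frac n4}$.
\item If $\chi(M)$ is odd or equal to two, then $M$ is homeomorphic to $\s^n$, is homotopy equivalent to $\CP^{\frac n2}$, or has the integral cohomology ring of $\HP^{\frac n4}$. This applies whenever $n\equiv 0\bmod 8$.
\item If $n$ is odd and all isotropy groups on $M$ are connected, then $M$ is homeomorphic to $\s^n$.
\end{enumerate}
\end{main}

Wilking \cite{Wil} obtained conclusions of this strength for tori whose rank grows linearly in $n$. For fixed-point components of even dimension, a passage from rational to integral spheres appears in \cite[Section 3]{KWW1}. The main work here is in the projective case, where we compute the weights along a transverse intersection and apply an integrality theorem. The analysis of the weights is in the spirit of Hsiang and Su \cite{HS} and of \cite[Section 5]{KWW1}.

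\begin{remark}
One would like the full conclusion with a smaller torus, and with integer coefficients in every even dimension. We prove neither. By \cite[Theorem C]{KWW2}, there are admissible representations of $\gT^8$ and $\gT^5$ in which all fixed-point sets of circles have codimension at least $\frac27n$ and $\frac25n$, respectively. Theorem \ref{thm:CL} below then says nothing about $M$ above degree $\frac37n+2$ and $\frac15n+2$. In this sense the constant $\frac15$ is the limit of the method. In Theorem \ref{thm:t9}, the prime two remains open for projective spaces of even Euler characteristic.
\end{remark}

Section \ref{sec:pairs} contains the estimates on representations of rank five. Section \ref{sec:tools} collects the topological tools. Theorems \ref{thm:t5} and \ref{thm:t9} are proved in Sections \ref{sec:t5} and \ref{sec:t9}, which are independent of each other.

\setcounter{tocdepth}{1}
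\tableofcontents

\section{Pairs of circles in rank five}\label{sec:pairs}

We first recall what is known about odd representations, and then we find the two pairs of circles used for Theorem \ref{thm:t5}. Throughout the paper, weights are non-zero and dimensions are real.

\subsection{Odd representations}\label{sec:odd}

Let $V$ be a faithful representation of $\gT^d$ that is odd at the origin. The induced faithful representation on the fixed-point set of a subgroup is again odd. We use three facts from \cite{KWW2}.

\begin{enumerate}
\item[(a)] Any $d$ linearly independent weights generate a subgroup of odd index in the weight lattice, and the matroid of weights is regular \cite[Section 3.2]{KWW2}. Hence, if $\gK$ is the identity component of the common kernel of a set of weights, then the weights of $\gK$ in a subspace of dimension two or three lie on at most three or six lines, respectively.
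\item[(b)] Some circle satisfies $\cod V^{\gS^1}\le c(d)\dim V$, where $c(d)\le\frac12$ for $3\le d\le 9$, and $c(7)=\frac3{10}$, $c(8)=\frac27$, $c(9)=\frac14$ \cite[Theorem C]{KWW2}.
\item[(c)] If $d=5$, then after a rational change of coordinates every weight is a multiple of a vector in one fixed system from the following list \cite[Theorem 1.4 and Example 1.7]{KWW2}.
\begin{itemize}
\item The graphic system of $K_6$, given by the forms $x_i-x_j$ on $\Q^6/\Q(1,\dots,1)$.
\item The sporadic system $R_{10}$, given by the forms $x_i+x_j$, $i<j$, on $\Q^5$.
\item The cographic system of $G=G_{5,3}$ or $G=G_{5,4}$, given by the edges of $G$ viewed as forms on $H_1(G;\Q)$.
\end{itemize}
\end{enumerate}
Here $G_{5,4}$ is the M\"obius ladder with four rungs. The graph $G_{5,3}$ arises from $K_{3,3}$, the M\"obius ladder with three rungs, by replacing a vertex with a triangle.

\subsection{Simple pairs and minimal pairs}

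The \emph{codimension} of a circle will mean that of its fixed-point set.

\begin{definition}
Let $\gS_1$ and $\gS_2$ be distinct circles of codimensions $k_1$ and $k_2$, and let $\gK$ be the two-torus they generate. Their \emph{overlap} is the sum of the weight spaces on which both act non-trivially. We denote its dimension by $m$, so that $\cod V^{\gK}=k_1+k_2-m$. The pair is \emph{simple} if $V^{\gK}$ is fixed by a three-torus, or if all weights of $\gT^d$ in the overlap are proportional. The latter includes the case $m=0$.
\end{definition}

\begin{proposition}\label{pro:pairs}
Let $V$ be a faithful, odd representation of $\gT^5$ of dimension $n$. Let $\gS_1$ be a circle of minimal codimension $k_1$, and let $\gS_2$ have minimal codimension $k_2$ among the remaining circles.
\begin{enumerate}
\item There are five distinct circles, any two of which form a simple pair, whose codimensions add up to at most $2n$.
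\item We have $k_2\le\frac25n$ or $k_1+2k_2\le n$.
\item If the pair $\gS_1,\gS_2$ is not simple, then the weights in its overlap become proportional when restricted to $\gK$, and $m\le\frac12k_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1) and (2) for each system in (c). Call a list of circles an \emph{$r$-fold cover} if each vector of the system is non-zero on exactly $r$ members of the list. The codimensions in such a list add up to at most $rn$.

\medskip\noindent{\bf Case 1:} $K_6$. The six coordinate circles form a two-fold cover, and exactly one vector is non-zero on any two of them. This gives (1), and it gives $k_1+5k_2\le 2n$, which implies (2).

\medskip\noindent{\bf Case 2:} $R_{10}$. The five coordinate circles satisfy (1) for the same reason. One of them, say the first, has codimension at most $\frac25n$. Now take the second coordinate circle together with the four circles spanned by the vectors having $1$ in positions $2$ and $j$, for some $j\ne2$, and $-1$ elsewhere. This is another two-fold cover, and it omits the first coordinate circle. Hence $k_2\le\frac25n$.

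\medskip\noindent{\bf Case 3:} $G_{5,3}$ and $G_{5,4}$. A cycle in the graph defines a circle, and an edge is non-zero on this circle precisely when it lies on the cycle. In a M\"obius ladder, the rim and the squares between consecutive rungs form a two-fold cover. For $G_{5,4}$, this gives five cycles. For $G_{5,3}$, lift the four cycles so obtained in $K_{3,3}$, using at most one edge of the triangle for each, and add the triangle.

At each vertex, three of the five cycles pass through, and they use different pairs of edges. So two of the cycles meet in some number $j$ of disjoint edges. If $j\le1$, the pair is simple. If $j\ge2$, their union has first Betti number $j+1\ge3$, and its homology defines a torus fixing the common fixed-point set of the pair. This proves (1).

In $G_{5,3}$, the lifts of the nine $4$-cycles of $K_{3,3}$ and two copies of the triangle form a four-fold cover. In $G_{5,4}$, the eight $5$-cycles made of a rung and half of the rim, together with two copies of each of the four squares, form a six-fold cover. (Compare the values in \cite[Theorem D]{DIK}.) No circle occurs more than twice in either list, so
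\[2k_1+9k_2\le4n\qquad\text{or}\qquad 2k_1+14k_2\le6n,\]
respectively. If $k_2>\frac25n$, each inequality gives $k_1+2k_2\le n$. This proves (2).

\medskip
In (3), $\gK$ is the identity component of the kernel of the action on $V^\gK$. By (a), its weights lie on two or three lines. Let $m_1\ge m_2\ge m_3\ge 0$ be the dimensions of the corresponding summands of $V$. By minimality, we may label the lines so that $\gS_i$ annihilates the $i$-th one for $i=1,2$. The overlap is then the third summand, and $k_1=m_2+m_3\ge2m$.
\end{proof}

\section{Connectedness, periodicity, and localization}\label{sec:tools}

Section \ref{sec:known} recalls the consequences of positive curvature that we need. Section \ref{sec:extend} explains how to enlarge a range of degrees in which the cohomology is known. Section \ref{sec:local} concerns torus actions on rational projective spaces and does not involve curvature. Manifolds are connected, $R$ denotes a subring of $\Q$, and coefficients are rational unless we say otherwise.

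\subsection{Fixed-point components in positive curvature}\label{sec:known}

\begin{theorem}[Connectedness Lemma, \cite{Wil}]\label{thm:CL}
Let $P^n$ be closed and positively curved. The inclusion of a fixed-point component of codimension $k$ of an isometric circle action is $(n-2k+2)$-connected. If $N_1$ and $N_2$ are two such components, of codimensions $k_1\le k_2$, then $N_1\cap N_2\to N_2$ is $(n-k_1-k_2)$-connected.
\end{theorem}

\begin{theorem}[Periodicity Lemma, \cite{Wil}]\label{thm:PL}
Let $N^{n-k}\to P^n$ be an $(n-k-l)$-connected inclusion of closed, oriented manifolds, and let $e\in H^k(P;R)$ be dual to $N$. Multiplication by $e$ maps $H^i(P;R)$ onto $H^{i+k}(P;R)$ for $l\le i<n-k-l$, and it is injective for $l<i\le n-k-l$.
\end{theorem}

In particular, an oriented $P$ as in Theorem \ref{thm:CL} with $k=2$ is a rational $\s$ or $\CP$.

\begin{theorem}\label{thm:fix}
Let a torus $\gK$ act effectively and isometrically on a closed, oriented, positively curved manifold, and let $F$ be a fixed-point component.
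\begin{enumerate}
\item If $\dim\gK\ge4$, then $F$ is a rational $\s$, $\CP$, or $\HP$ \cite[Theorem A]{Nie}.
\item If $\dim\gK=3$, or if $\dim\gK=2$ and the weights at $F$ lie on two lines, then $F$ is a rational $\s$, $\CP$, $\HP$, or $\s^2\times\HP$ \cite[Theorems B and E]{NW}.
\end{enumerate}
\end{theorem}

Given such an action on $M$, a \emph{stratum} is a component $M^\gH_z$ of the fixed-point set of a closed subgroup $\gH$. Strata are totally geodesic, orientable, and of even codimension. Those of even dimension are simply connected by Synge's theorem and contain a fixed point of the torus by Berger's theorem (see \cite[Section 1]{KWW1}).

\begin{corollary}\label{cor:strata}
If $\dim\gH\ge4$, then $M^\gH_z$ is a rational $\s$, $\CP$, or $\HP$, even if $\gH$ is disconnected.
\end{corollary}

\begin{proof}
Among the characters of $\gH$ in $T_zM$, choose $\dim\gH$ that are linearly independent on the Lie algebra. Their common kernel $\mathsf E$ is finite, and $\gH/\mathsf E$ is a torus acting effectively on $M^{\mathsf E}_z$. Now apply Theorem \ref{thm:fix}.
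\end{proof}

\subsection{Extending the range of degrees}\label{sec:extend}

The next two lemmas are versions of \cite[Lemmas 4.9 and 4.10]{KWW2} with coefficients in $R$.

\begin{lemma}\label{lem:extend}
Let $P^n$ be closed, oriented, and positively curved, and suppose that an isometric circle action has a fixed-point component of codimension $k$. Let $u\in H^g(P;R)$, where $g\in\{2,4\}$, and assume $H^k(P;R)=uH^{k-g}(P;R)$. Then
\[u\colon H^{i-g}(P;R)\to H^i(P;R)\]
is onto for $k+2\le i\le n-2k+2$ and injective for $k+2<i\le n-2k+3$.
\end{lemma}

\begin{proof}
Theorem \ref{thm:PL} applies with $l=k-2$, and we can write $e=ue'$. This gives the injectivity. If $z$ has degree $i$ with $k+2\le i\le n-2k+2$, then $e'z=ez'$ for some $z'$. Multiplying by $u$ gives $ez=euz'$, and hence $z=uz'$.
\end{proof}

\begin{lemma}\label{lem:PD}
Let $P^n$ be closed and oriented, let $g\in\{2,4\}$, and let $u\in H^g(P;R)$ satisfy $H^i(P;R)=uH^{i-g}(P;R)$ for $0<i\le\frac n2+2$. If $u=0$, then $P$ is an $R$-cohomology sphere. If $u^j$ is rationally non-zero for $j=\lceil\frac n{2g}\rceil$, then $H^*(P;R)=R[u]/(u^{\mu+1})$ with $n=g\mu$.
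\end{lemma}

\begin{proof}
The first claim is Poincar\'e duality. In the second, $u^j$ pairs non-trivially with a class of degree at most $\frac n2$, so $n=g\mu$ and $u^\mu$ is rationally non-zero. The cohomology groups are therefore as claimed up to degree $\frac n2+2$, and by duality in all degrees. Since $gj\le\frac n2+2$, both $u^j$ and $u^{\mu-j}$ are generators. Hence so is $u^\mu$, and so is every lower power.
\end{proof}

\subsection{Torus actions on rational projective spaces}\label{sec:local}

Let a torus $\gK$ act on a closed, oriented manifold $P$ whose rational cohomology is generated by a class $u$ of degree $g\in\{2,4\}$. By Bredon's theorem, each fixed-point component $F_j$ is a rational $\CP$ or, if $g=4$, possibly a rational $\HP$ \cite[Chapter VII]{Bre}. Put $\chi_j=\chi(F_j)>0$.

We also write $u$ for a lift to $H^g_\gK(P)$. Its restriction to a fixed point $z$ is its \emph{value} $u(z)$, a polynomial of degree $\frac g2$ on the Lie algebra. Let $u_j$ be the value on $F_j$. By the localization theorem, the $u_j$ are distinct,
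\begin{equation}\label{eq:ring}
H^*_\gK(P)=H^*(B\gK)[u]\Big/\prod_j(u-u_j)^{\chi_j},
\end{equation}
and $(u-u_j)^{\chi_j}$ generates the kernel of the restriction to $F_j$. The equivariant dual class $[Z]$ of a closed, oriented, invariant submanifold therefore satisfies
\begin{equation}\label{eq:dual}
\prod_{F_j\cap Z=\emptyset}(u-u_j)^{\chi_j}\quad\text{divides}\quad[Z].
\end{equation}
The value of $[Z]$ at a fixed point in $Z$ is the product of the normal weights. Taking $Z=F_i$, we see that $u_i-u_j$ is a rational multiple of a product of weights at $F_i$ whenever $j\neq i$. If $g=2$, a comparison of degrees shows that every weight at $F_i$ is proportional to some $u_i-u_j$.

For a prime $p$ and a polynomial $f$, let $|f|_p$ be the largest $p$-adic absolute value of a coefficient of $f$, taken with respect to a basis of the weight lattice. This norm is multiplicative by Gauss's lemma.

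\begin{lemma}\label{lem:values}
Let $x,z,z'$ be fixed points, and assume $u(x)=0$. Let $\gS\subseteq\gK$ be a circle whose weights at $x$ are prime to $p$. If $z\in P^\gS_x$ and $z'\notin P^\gS_x$, then $|u(z)|_p\le|u(z')|_p$.
\end{lemma}

\begin{proof}
For $z_0\in\{x,z\}$, the difference $u(z')-u(z_0)$ is a rational multiple of a product of weights at $z_0$. It restricts on $\gS$ to $u(z')|_\gS\neq0$. Each of these weights is therefore normal to $P^\gS_x$, and its restriction to $\gS$ is prime to $p$. So $u(z')-u(z_0)$ has the same norm as $u(z')|_\gS$. Thus $|u(z')-u(z)|_p=|u(z')|_p$, and the claim follows.
\end{proof}

For integral cohomology projective spaces, the formula for the Pontryagin classes in the next proof is due to Wang \cite{Wan} and Yoshida \cite{Yos}.

\begin{lemma}\label{lem:index}
Let a circle act on a closed, oriented rational $\CP$, denoted $W$, with exactly two fixed-point components $F$ and $F'$ and with all weights $\pm t$, where $t$ generates $H^2(B\gS^1;\Z)$. Let $y\in H^2_{\gS^1}(W)$ have the values $t$ on $F$ and $0$ on $F'$, and let $y_0$ be its image in $H^2(W)$. Then
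\[\int_F y_0^{\chi(F)-1}\in\Z[\tfrac12].\]
\end{lemma}

\begin{proof}
Put $a=\chi(F)$ and $a'=\chi(F')$. By \eqref{eq:dual}, $[F]=\pm y^{a'}$ and $[F']=\pm(y-t)^a$. Up to sign, the number in question is thus $D=\int_Wy_0^{a+a'-1}$, and the roles of $F$ and $F'$ are symmetric. The action makes the normal bundle $\nu$ of $F$ complex, with equivariant Euler class $(t+y_0)^{a'}$. Hence $c(\nu)=(1+y_0)^{a'}$ rationally, and similarly for $F'$.

For $j>0$, let $\pi_j$ be the sum of the $2j$-th powers of the Pontryagin roots. The equivariant class
\[\pi_j(TW)-a'y^{2j}-a(y-t)^{2j}\]
restricts on $F$ to $\pi_j(TF)-ay_0^{2j}$. We write this as $\gamma y_0^{2j}=\gamma(y-t)^{2j}|_F$ with $\gamma\in\Q$. Likewise, the class restricts on $F'$ to some $\gamma'y^{2j}|_{F'}$. Therefore $\gamma(y-t)^{2j}-\gamma'y^{2j}$ lies in the ideal of $\Q[y,t]$ generated by $(y-t)^a$ and $y^{a'}$. This forces $\gamma=0$ if $2j<a$, so $p(F)=(1+y_0^2)^a$ rationally.

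On a closed, oriented manifold, $\int\hat A\,e^c\in\Z[\frac12]$ for every integral class $c$ of degree two \cite[\S25]{BH}. Taking $c=j\,c_1(\nu)$ for $j\in\Z$, we get
\[\int_F\left(\frac{y_0/2}{\sinh(y_0/2)}\right)^ae^{ja'y_0}=\pm D\binom{ja'+\frac a2-1}{a-1}\in\Z[\tfrac12].\]
Fix an odd prime $p$. By symmetry, we may assume that $\frac a{2a'}$ is a $p$-adic integer. As $j$ tends $p$-adically to it, the binomial coefficient tends to $1$. Hence $|D|_p\le1$.
\end{proof}

\section{Proof of Theorem \ref{thm:t5}}\label{sec:t5}

Let $\gT=\gT^5$ act on $M^n$ as in Theorem \ref{thm:t5}, and let the action be odd at $x$. We apply Section \ref{sec:pairs} to $V=T_xM$. Fixed-point components are those containing $x$ unless stated otherwise. We first prove four-periodicity up to degree $\frac n5$, and then we exclude the cohomology of $\s^2\times\HP$.

\subsection{Four-periodicity from two pairs of circles}

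\begin{definition}
A stratum $P$ of odd dimension is \emph{tame up to degree $c$} if $H^i(P)=0$ for $0<i<c$. For $P$ of even dimension, we require instead that $b_2(P)\le1$ if $c>2$, and that for some $u\in H^4(P)$ the map $u\colon H^{i-4}(P)\to H^i(P)$ be onto for $3\le i<c$ and injective for $4<i\le c$.
\end{definition}

Three properties will be used repeatedly.
\begin{enumerate}
\item[(T1)] If $N\to P$ is $c$-connected, then $N$ is tame up to degree $c$ if and only if $P$ is.
\item[(T2)] A component $F$ as in Theorem \ref{thm:fix} is tame up to degree $\dim F$.
\item[(T3)] If a circle has a fixed-point component of codimension $k$ in $P$, and if $P$ is tame up to degree $k+2$, then $P$ is tame up to degree $\dim P-2k+3$.
\end{enumerate}
The first holds because restriction is bijective below degree $c$ and injective in degree $c$. The second holds by inspection. The third is Lemma \ref{lem:extend} if $k\ge4$, while for $k=2$ the manifold $P$ is a rational $\s$ or $\CP$.

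\begin{lemma}\label{lem:pair}
Let $\gS_1\neq\gS_2$ be circles of codimensions $k_1\le k_2$ that generate the torus $\gK$ and have an overlap of dimension $m$. Put $c=n-2k_2$ if $k_1=k_2$, and $c=n-2k_2+2$ otherwise. Then $M$ is tame up to degree $c$ in each of the following cases.
\begin{enumerate}
\item The pair is simple.
\item The weights in the overlap are proportional on $\gK$, and $M$ is tame up to degree $m+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $c\ge1$. Let $Q=M^\gK_x$ and $q=\dim Q$. Since codimensions are even,
\[q-m=n-k_1-k_2\ge c,\]
and $Q\to M$ is $c$-connected by Theorem \ref{thm:CL}. So it is enough to show that $Q$ is tame up to degree $q-m$. If $Q$ is fixed by a three-torus, or if $m=0$, this follows from (T2). Assume that neither holds.

Some circle in $\gK$ acts trivially on the overlap. It differs from $\gS_1$ and $\gS_2$, so its fixed-point component $P$ contains $Q$ with the overlap as normal space. The inclusion $Q\to P$ is $(q-m+2)$-connected. By (T3) and (T1), we are done if
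\begin{equation}\label{eq:goal}
P\text{ is tame up to degree }m+2.
\end{equation}

In Case (2), there is nothing to prove if $c\le m+2$. Otherwise both $Q\to M$ and $Q\to P$ are $(m+2)$-connected, and \eqref{eq:goal} follows.

In Case (1), the induced action on $Q$ has rank three. By (b), some circle has a fixed-point component $Q'\subset Q$ of codimension $k$ with $0<k\le\frac q2$. By (T2), $Q'$ is tame up to degree $q-k$. The weights in the overlap are proportional, so we can add an element of the Lie algebra of $\gK$ to the generator of this circle to make it act trivially on the overlap. The fixed-point component $P'\subset P$ of the new circle has codimension $k$ and meets $Q$ transversely in $Q'$.

If $k\le m$, then $Q'\to Q$ is $(q-k)$-connected, and $Q$ is tame up to degree $q-k\ge q-m$. If $k\ge m+2$, then $Q'\to P'$ is $(q-k)$-connected and $P'\to P$ is $(q+m-2k+2)$-connected. Both numbers are at least $m+2$, which gives \eqref{eq:goal}.
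\end{proof}

\begin{proposition}\label{pro:tame}
The manifold $M$ is tame up to degree $\frac n5$.
\end{proposition}

\begin{proof}
Let $l_1\le\dots\le l_5$ be the codimensions of the circles in Proposition \ref{pro:pairs}.(1), and apply Lemma \ref{lem:pair} to the first two. If $l_1=l_2$, then $l_2\le\frac25n$, and we are done. Otherwise, since $l_1+4l_2\le2n$, the manifold is tame up to degree
\[n-2l_2+2\ge\tfrac12l_1+2.\]

Now let $\gS_1,\gS_2$ be the minimal pair of Proposition \ref{pro:pairs}. Since $k_1\le l_1$, Part (3) of that proposition shows that Lemma \ref{lem:pair} applies to this pair too. We are done if $k_2\le\frac25n$. If not, then $k_1\le n-2k_2<\frac n5$ by Part (2). In particular $k_1<k_2$, so $M$ is tame up to degree $n-2k_2+2\ge k_1+2$. By (T3), it is tame up to degree $n-2k_1+3>\frac n5$.
\end{proof}

\subsection{Excluding $\s^2\times\HP$}

Proposition \ref{pro:tame} proves Theorem \ref{thm:t5} unless $n$ is even, $\frac n5>4$, and $b_2(M)=1$. In that case $b_3(M)=0$, and the next lemma shows that $u$ can be taken to be the square of a generator of $H^2(M)$. This completes the proof.

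\begin{lemma}
Assume $H^2(M)=\Q v\neq0$ and $H^3(M)=0$. Then $v^2\ne0$.
\end{lemma}

\begin{proof}
Suppose $v^2=0$. By Theorem \ref{thm:fix}, a component on which $v$ is non-zero is $\s^2$ in the situation of Part (1), and it is a rational $\s^2\times\HP^j$ with $j\ge0$ in the situation of Part (2).

Let $\bar v\in H^2_\gT(M)$ be the lift that vanishes at $x$. The Serre spectral sequence gives $\bar v^2=\ell\bar v$ for some $\ell\in H^2(B\gT)$. Choose a four-torus $\gK$ on which $\ell$ vanishes. From now on we regard $\bar v$ as a $\gK$-equivariant class. It has square zero, so its value at every fixed point of $\gK$ is zero.

\medskip\noindent{\bf Claim 1:} If a stratum $Z$ is a rational $\s^2\times\HP^j$ and $v|_Z\ne0$, then $v$ is non-zero on every component of $Z^\gK$.

Indeed, $H^*_\gK(Z)$ is free over $H^*(B\gK)[\bar v]/(\bar v^2)$, so multiplication by $\bar v$ has kernel equal to its image. After localization, the same holds on each component of $Z^\gK$. Hence $\bar v$ cannot vanish there.

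\medskip\noindent{\bf Claim 2:} The component $F=M_x^\gK$ is a two-sphere with $v|_F\neq0$, and the weights of $\gK$ at $x$ lie on four independent lines.

By repeated use of (b) and Theorem \ref{thm:CL}, some torus of rank at least three has a fixed-point component whose inclusion into $M$ is $2$-connected. Claim 1 applies to it, so $v|_F\ne0$ and $F=\s^2$. If $\gT$ fixed $F$, then some four-torus would have a larger fixed-point component containing $F$, which is impossible. So $\gT$ acts on $T_xF$ by a weight $w_0$, and no other weight space has a proportional weight.

Consider a plane spanned by $w_0$ and another weight. The three-torus annihilated by it has a fixed-point component that properly contains $F$, and so is a rational $\s^2\times\HP^j$ with $j\ge1$. No circle fixes a submanifold of codimension two in such a component. Hence the plane contains three lines of weights.

If the claim fails, there are weights $w_1,\dots,w_r$ with $r\ge3$ that are minimally dependent modulo $w_0$. Modulo $w_4,\dots,w_r$, the planes $\langle w_0,w_i\rangle$ for $i=1,2,3$ remain distinct and lie in a space of dimension three. Together they contain seven lines of weights, contrary to (a). This proves Claim 2.

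\medskip
Let $\lambda_1,\dots,\lambda_4$ span the four lines. Let $Y$ be the fixed-point component of the two-torus in $\gK$ annihilated by $\lambda_1$ and $\lambda_2$. This torus has weights on two lines, so $Y$ is a rational $\s^2\times\HP$. Thus $H_\gK^*(Y)$ is generated over $H^*(B\gK)$ by $\bar v$ and a class $u$ of degree four with $u(x)=0$. By localization, two points of $Y^\gK$ lie in the same fixed-point component of a subtorus of $\gK$ if and only if the values of $u$ agree on that subtorus.

Let $z$ and $z'$ lie in different components of $Y^\gK$. The non-zero polynomial $u(z)-u(z')$ divides the difference of the values of any class. Applying this to the class dual to the component of $z$, we see that $u(z)-u(z')$ is divisible by a weight $w$ of $Y$ at $z$. So $z$ and $z'$ lie in one fixed-point component $Z\subseteq Y$ of the three-torus $\gK'\subset\gK$ annihilated by $w$. By Claim 1 and Theorem \ref{thm:fix}, $H^2(Z)=\Q v$. Hence every class in $H^2_\gK(Z)$ has the same value at $z$ and $z'$. Since $H^*_\gK(Z)\cong H^*_{\gK/\gK'}(Z)\otimes H^*(B\gK')$, it follows that
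\[u(z)-u(z')\in\Q w^2.\]

For $i=1,2$, the three-torus in $\gK$ annihilated by $\lambda_i$ has a fixed-point component of Euler characteristic at least four. This component contains a point $z_i\in Y^\gK\setminus F$, and $u(z_i)=\gamma_i\lambda_i^2$ with $\gamma_i\ne0$. But $\gamma_1\lambda_1^2-\gamma_2\lambda_2^2$ is not a multiple of a square, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:t9}}\label{sec:t9}

Let $\gT=\gT^9$ act on $M^n$ as in Theorem \ref{thm:t9}, and let the action be odd at $x$. By \cite[Theorem A]{KWW2}, $M$ is a rational $\s^n$, $\CP^{\frac n2}$, or $\HP^{\frac n4}$. In particular, $\chi(M)$ is odd or two if $8$ divides $n$. Put $g=4$ in the quaternionic case and $g=2$ otherwise. Let $R=\Z[\frac12]$ in Part (1) and $R=\Z$ in Parts (2) and (3).

We show that $M$ has the $R$-cohomology ring of its rational model. Part (2) then follows from the theorems of Synge, Whitehead, and Smale. The fundamental group in Part (3) is treated in Section \ref{sec:spheres}.

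\subsection{Reduction to a transverse intersection}

We start from the chain used in \cite[Section 5.4]{KWW2}. Let $N_0=M$. For $i=1,2,3$, let $N_i\subset N_{i-1}$ have maximal dimension among the fixed-point components at $x$ of circles acting non-trivially on $N_{i-1}$. Write $n_i$ for its dimension and $k_i$ for its codimension in $N_{i-1}$. By maximality, the induced action on $N_i$ has rank $9-i$, so (b) gives
\[k_1\le\tfrac14n_0,\qquad k_2\le\tfrac27n_1,\qquad k_3\le\tfrac3{10}n_2.\]
The inclusion $N_i\to N_{i-1}$ is $c_i$-connected, where $c_i=n_{i-1}-2k_i+2>4$ and
\begin{equation}\label{eq:chain}
c_3\ge\max(k_3,k_2)+2,\qquad c_2\ge\max(k_2,k_1)+2,\qquad c_1\ge\tfrac n2+2.
\end{equation}
Put $N=N_3$ and $f=n_3$. Then $f\ge12$ and $f\ge\frac12n_1$.

\begin{lemma}\label{lem:lift}
Suppose that $v\in H^g(N;R)$ satisfies $H^i(N;R)=vH^{i-g}(N;R)$ for $0<i<f$, where $v=0$ if $M$ is a rational sphere. Then $M$ has the $R$-cohomology ring of its rational model.
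\end{lemma}

\begin{proof}
The class $v$ extends uniquely to $M$. If it generates the cohomology of $N_i$ through degree $k_i+1$, then the same holds for $N_{i-1}$. By Lemma \ref{lem:extend}, it then generates the cohomology of $N_{i-1}$ through degree $c_i$. Since $k_3+1<f$, the estimates \eqref{eq:chain} let us apply this for $i=3,2,1$. Lemma \ref{lem:PD} finishes the proof.
\end{proof}

Let $\gL$ be the three-torus fixing $N$. We split its isotropy representation as in \cite{KWW1,NW}. By the Sylvester--Gallai theorem, some plane contains exactly two lines of weights of $\gL$ at $x$. Choose weights $s$ and $s'$ of maximal length on these lines, and set
\[B=M_x^{\ker s},\qquad A=M_x^{\ker s'},\qquad C=M_x^{\ker s\cap\ker s'}.\]
The two-torus $\gK=\gL/(\ker s\cap\ker s')$ acts on $C$. Its weight lattice has the basis $s,s'$, and its only weights at $x$ are $\pm s$ and $\pm s'$. So $A$ and $B$ meet transversely in $C$ along $N$. The circle $\gS\subset\gK$ that fixes $A$ acts semi-freely on $B$ near $N$.

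Let $q$ and $q'$ be the codimensions of $N$ in $B$ and $A$, labeled so that $q\le q'$. Since a circle fixes $C$, we have $\dim C\le n_1\le2f$, and hence
\[2q\le q+q'\le f.\]
By Theorem \ref{thm:CL}, $N\to B$ is $f$-connected. Thus Theorem \ref{thm:PL} applies with $l=0$ to the class $e\in H^q(B;\Z)$ dual to $N$.

\subsection{Spheres}\label{sec:spheres}

Assume that $M$ is a rational sphere. If $n$ is odd, assume also that all isotropy groups are connected.

We claim that $\gS$ acts freely on $U=B\setminus N$. If not, there is a stratum $Z$ disjoint from $N$. If $n$ is even, then $Z$ meets $M^\gT$. However, $M^\gT$ is connected or consists of two points, and $\chi(N)=2$, so $M^\gT\subseteq N$. If $n$ is odd, the kernel of the action on $Z$ is an isotropy group and hence a torus. Its fixed-point set is a rational sphere of odd dimension and so is connected. This gives $x\in Z$. Both cases are contradictory.

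By duality, $H^j(U;\Z)\cong H_{f+q-j}(B,N;\Z)=0$ for $j\ge q$. Since $U/\gS$ is finite dimensional, the Gysin sequence gives $H^j_\gS(U;\Z)=0$ for $j\ge q-1$. The exact sequence
\[H^{j-q}_\gS(N;\Z)\longrightarrow H^j_\gS(B;\Z)\longrightarrow H^j_\gS(U;\Z)\]
now shows that $H_\gS^{q-1}(B;\Z)=0$ and that $H_\gS^q(B;\Z)$ is cyclic. On the other hand,
\[H^j_\gS(B;\Z)\cong H^j_\gS(N;\Z)\cong\bigoplus_{i\ge0}H^{j-2i}(N;\Z)\qquad\text{for }j<f.\]
Hence $H^i(N;\Z)=0$ for $0<i\le q$, and by periodicity for $0<i<f$. By Lemma \ref{lem:lift}, $M$ is an integral homology sphere.

In Part (3), the action lifts to every connected cover of $M$ because it has a fixed point, and the isotropy groups remain connected. Every such cover is therefore a homology sphere. So $\pi_1(M)$ has no non-trivial cyclic subgroup, and $M$ is homeomorphic to $\s^n$ by Smale's theorem.

\subsection{Projective spaces at odd primes}

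From now on, $M$ is a rational $\CP$ or $\HP$. Let $u\in H^g_\gL(M)$ be the lift of a generator with $u(x)=0$. By Bredon's theorem and \eqref{eq:chain}, $N$ is a projective space of the same type, generated by $u$.

The same is true of $C$. Indeed, $B\to C$ is $(2q+2)$-connected, so $u$ generates $H^*(C)$ through degree $q+1$. Since $4q\le\dim C\le2f$, we can apply Lemma \ref{lem:extend} to $A\subset C$ and then Lemma \ref{lem:PD}. By Bredon's theorem, any fixed-point component $P\supseteq N$ of a torus acting on $M$ or $C$ also has this type, and
\begin{equation}\label{eq:chi}
\dim P=g(\chi(P)-1).
\end{equation}
On such a $P$, the lift of the generator that vanishes at $x$ is unique. It therefore comes from the quotient of $\gL$ acting effectively on $P$.

\medskip\noindent{\bf Claim 1:} After rescaling $u$, its values on $B\setminus N$ and $A\setminus N$ are $s^2$ and $s'^2$, respectively, if $g=4$. They lie in $\{\pm s\}$ and $\{\pm s'\}$ if $g=2$. All fixed points of $\gK$ in $C$ lie in $A\cup B$.

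\begin{proof}
The last statement holds because \eqref{eq:chi} gives $\chi(C)=\chi(A)+\chi(B)-\chi(N)$. Any two values on $B\setminus N$ and $A\setminus N$ have the form $\gamma s^{g/2}$ and $\gamma's'^{g/2}$ with $\gamma,\gamma'\ne0$. Apply Lemma \ref{lem:values} to the circles fixing $A$ and $B$. This gives $|\gamma|_p=|\gamma'|_p$ for all primes, so $\gamma=\pm\gamma'$. If $g=4$, the difference of the values is a product of rational linear forms, so $\gamma=\gamma'$.
\end{proof}

We keep this normalization. After changing the signs of $s$ and $s'$, there are fixed-point components $F\subset B$ and $F'\subset A$ of $\gK$ with values $s^{g/2}$ and $s'^{g/2}$. Put $a=\chi(F)$, $a'=\chi(F')$, and $r=q/g$. By \eqref{eq:dual} and evaluation at $x$, the class of $N$ in $B$ is
\begin{equation}\label{eq:N}
[N]=\pm(u-s)^a(u+s)^{r-a}\ \text{ if }g=2,\qquad [N]=\pm(u-s^2)^r\ \text{ if }g=4,
\end{equation}
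and $a=r$ in the second case. In particular, $e=\pm u^r$ rationally. The same formula gives the class of $A$ in $C$, and the analogous one gives that of $B$. Hence the weights normal to $B$ at fixed points of $B\setminus N$ are of the form $\pm s\pm s'$, and $\pm(s-s')$ occurs $a'$ times at $F$. The corresponding statement holds for $A$.

\medskip\noindent{\bf Claim 2:} The component $F$ is a rational $\CP^{a-1}$, and $u|_F=(s+y_0)^{g/2}$ for a class $y_0\in H^2(F)$ with $\int_Fy_0^{a-1}\in\Z[\frac12]$.

\begin{proof}
Let $W\subset C$ be the fixed-point component of $\ker(s-s')$ containing $F$. Comparing values, we find $W^\gK=F\cup F'$. Since $F$ has codimension $2a'$ in $W$, which is less than $4a'$, Bredon's theorem shows that $W$ is a rational $\CP$. Lemma \ref{lem:index} applies with $t=s-s'$ and provides $y$ and $y_0$.

The class $\hat y=y+s'\in H_\gK^2(W)$ has the values $s$ and $s'$, and $\hat y|_F=s+y_0$. If $g=2$, then $u|_W=\hat y$. If $g=4$, then $u|_W=\hat y^2+\gamma(\hat y-s)(\hat y-s')$ for some $\gamma\in\Q$, and so
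\[u|_F=(s+y_0)^2+\gamma y_0(y_0+s-s').\]
As $F\subset B$, this class does not involve $s'$. Hence $\gamma y_0=0$.
\end{proof}

\noindent{\bf Claim 3:} The weights of $B$ at $F$ lie in $\{\pm s,\pm2s\}$.

\begin{proof}
Suppose that $ls$ is a weight with $l\ge3$. At a fixed point $z\in F$ of $\gT$, choose weights $w$ and $w'$ of $\gT$ that restrict to $ls$ and $s-s'$. By Corollary \ref{cor:strata}, each of the strata
\[Z=M_z^{\ker w\cap\ker w'}\subseteq C\qquad\text{and}\qquad Z'=M_z^{\ker w'}\subseteq Z\cap W\]
is a rational $\s$, $\CP$, or $\HP$. All weights of $\gK$ on $Z$ lie in $\Z ls+\Z(s-s')$, which contains none of $s$, $s'$, and $s+s'$. So at any fixed point where $Z$ has a weight proportional to $s$, all its weights are proportional to $s$ or $s-s'$.

Suppose that $Z$ is a rational $\CP$, and lift a generator so that it vanishes at $z$. At some fixed points $z_1$ and $z_2$ of $\gK$, its values are non-zero multiples of $s$ and $s-s'$. At $z_1$, there is then a weight proportional to $s$ and another proportional to the difference of these values. This is impossible, so $H^2(Z)=0$.

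Since $\chi(Z')\ge2$, the description \eqref{eq:ring} of $H^*_\gT(W)$ shows that a lift of its generator does not restrict to a constant on $Z'$. Hence $Z'$ is a rational $\CP$ generated by $y_0$. As $\gK$ acts non-trivially on $Z'$, the class $y$ takes two values there, and $Z'$ meets $F'$. Thus $u$ takes both of the values $s^{g/2}$ and $s'^{g/2}$ on $Z$. Because $H^2(Z)=0$, it follows that $g=4$ and that $Z$ is a rational $\HP$ generated by $u$. The factor $s+s'$ of $s^2-s'^2$ is then proportional to a weight of $Z$ at $z$, a contradiction.
\end{proof}

Let $\mu=\dim B/g$. Apply the integration formula of \cite{AB} for the $\gS$-action on $B$ to
\[(u-s^{g/2})^{a-1}\prod_{F_j\ne F}(u-u_j)^{\chi_j}.\]
Only $F$ contributes. By Claims 1 and 2, the contribution is $\pm\int_Fy_0^{a-1}$ times a power of two, divided by the product of the integer weights of $B$ at $F$. Claim 3 now gives
\begin{equation}\label{eq:degree}
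\int_Bu^\mu\in\Z[\tfrac12].
\end{equation}

For $0\le j\le\mu$, write the image of $H^{gj}(B;\Z)$ in rational cohomology as $\Z\delta_ju^j$ with $\delta_j>0$. Poincar\'e duality gives
\begin{equation}\label{eq:delta}
\delta_j\delta_{\mu-j}=\delta_\mu=\Big|\int_Bu^\mu\Big|^{-1}.
\end{equation}
Since $e=\pm u^r$, Theorem \ref{thm:PL} and \eqref{eq:delta} show that $\delta_j$ depends only on $j$ modulo $r$. As $2r\le\mu$, the product $\delta_i\delta_j$ is an integer multiple of $\delta_{i+j}$ for all $i,j\in\Z/r$. In particular, $\delta_j^r$ is an integer, and so $\delta_j$ is one. By \eqref{eq:degree} and \eqref{eq:delta}, $\delta_1$ is a power of two.

\medskip\noindent{\bf Claim 4:} If $\delta_1$ is a unit in $R$, then $M$ has the $R$-cohomology ring of its rational model.

\begin{proof}
Choose $v\in H^g(B;R)$ mapping to $u$. The group $H^q(B;R)$ is free on $e$, so $e=\pm v^r$. A factor of a class inducing periodicity also induces periodicity \cite[Lemma 2.5]{Nie}. That is, $v\colon H^i(B;R)\to H^{i+g}(B;R)$ is onto for $0\le i<\dim B-g$ and injective for $0<i\le\dim B-g$.

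Since $B$ is simply connected, $H^1(B;R)=0$. If $g=4$, then $H^2(B;R)$ is torsion-free of rank zero, and $H^3(B;R)$ embeds in $H^{\dim B-1}(B;R)=0$. So $v$ generates $H^*(B;R)$, and Lemma \ref{lem:lift} applies.
\end{proof}

This proves Part (1).

\subsection{Projective spaces at the prime two}

Assume that $\chi(M)$ is odd. By Claim 4, it remains to show that $\delta_1$ is odd. The set
\[J=\{j\in\Z/r : \delta_j\text{ is odd}\}\]
is closed under addition, so it is a subgroup. It contains $j\le\mu$ whenever a $2$-adic unit times $u^j$ is an integral class on $B$. If $gj<f$, we may check this on $N$. We must prove that $1\in J$.

\medskip\noindent{\bf Case 1:} $\chi(N)$ is odd.

The class \eqref{eq:N} restricts to the equivariant Euler class of the normal bundle of $N$, whose coefficients in $H^*(N)[s]$ are integral. As a polynomial, it is congruent to $(u+s^{g/2})^r$ modulo two. If $2^i$ is the largest power of two dividing $r$, then $\binom r{2^i}$ is odd, and so $2^i\in J$.

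A torus of rank seven acts effectively on $B$, and the odd Betti numbers of $B$ vanish. By \cite[Corollary D]{KWW1}, an involution in this torus has at most two fixed-point components, and if there are two, their dimensions add up to $\dim B-g$. For the involution in $\gS$, one component is $N$ and another, $Z$, contains $F$. So $Z$ has codimension $f+g=g\chi(N)$, and \eqref{eq:dual} gives $[Z]=\epsilon u^{\chi(N)}$ with $\epsilon\in\Q$. Evaluating at a point of $F$ shows that $\epsilon$ is a product of odd weights. Hence $\chi(N)\in J$. Since $\chi(N)$ is prime to $2^i$, we get $1\in J$.

\medskip\noindent{\bf Case 2:} $\chi(N)$ is even.

Each line of weights of $\gL$ at $x$ annihilates a two-torus, which has a fixed-point component $P\supset N$. By \eqref{eq:chi}, the numbers $\chi(P)-\chi(N)$ add up to $\chi(M)-\chi(N)$. Choose a line for which this number is odd, and let $w$ be a weight on it. By (a), any three independent weights of $\gL$ generate a subgroup of odd index in its weight lattice. In particular, all weights on our line are odd multiples of a primitive vector $t$.

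Let $z\in P\setminus N$ be fixed by $\gL$, so that $u(z)=\gamma t^{g/2}$ with $\gamma\neq0$. Choose $w'\in\{s,s'\}$ independent of $w$, a point $z'\in F\cup F'$ with $u(z')=w'^{g/2}$, and a third independent weight $w''$. The circle annihilated by $w$ and $w''$ has only odd weights at $x$. Its fixed-point component at $x$ contains $z$, and by comparing values we see that it does not contain $z'$. The circle annihilated by $w'$ and $w''$ has the same properties with $z$ and $z'$ exchanged. Lemma \ref{lem:values} gives $|\gamma|_2=|u(z')|_2=1$.

By \eqref{eq:dual}, the equivariant Euler class of $N$ in $P$ is therefore
\[\epsilon\prod_j(u-\gamma_jt^{g/2})^{\chi_j},\]
where the $\gamma_j$ are $2$-adic units and $\sum\chi_j=\chi(P)-\chi(N)$ is odd. The term of degree zero in $u$ is a product of odd weights, so $\epsilon$ is a $2$-adic unit as well. The term of degree one in $u$ then has a $2$-adic unit as its coefficient. Since the Euler class is integral, $1\in J$. This completes the proof of Theorem \ref{thm:t9}.

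\end{document}
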